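\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}

\allowdisplaybreaks[1]

\title[Hecke eigenforms on every horocycle]{Mass and orthogonality of Hecke eigenforms\\ on every horocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apart from a bounded number of exceptions in each weight, we prove that the mass of a holomorphic Hecke eigenform is bounded below, and nearly uniformly spread, on every closed horocycle in a wide range of heights. On GRH there are no exceptions, and distinct eigenforms become orthogonal on each horocycle, as conjectured by Siu and Soundararajan.
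\end{abstract}

\maketitle

\section{Introduction}

\noindent Equidistribution of the mass of an eigenfunction on a surface says very little about its size along a given curve, which might lie in a thin strip where the function is unusually large, or almost zero. For arithmetic surfaces, questions of this kind were raised in Sarnak's letter \cite{Sar}, and have been taken up in \cite{BKY}, \cite{GRS}, \cite{Guo}, \cite{You}, among other places. In particular, Ghosh, Reznikov and Sarnak \cite{GRS} bounded the norm of a Hecke--Maass form on a closed horocycle from above and from below, with a loss of an arbitrarily small power of the eigenvalue.

We consider holomorphic Hecke eigenforms $f$ of large weight $k$ for $SL_2(\BZ)$. These are always cusp forms, with positive first Fourier coefficient, normalized so that $F(z)=y^{k/2}f(z)$ has norm $1$ in $L^2(SL_2(\BZ)\backslash\BH, dx\,dy/y^2)$. If $g$ is a second such form, we write $G(z)=y^{k/2}g(z)$. Holowinsky and Soundararajan \cite{HS} proved that $|F|^2$ tends weakly to $3/\pi$ on the surface. Young \cite[Conjecture 1.4]{You} predicted that the same holds on each closed horocycle: for fixed $y>0$ and smooth periodic $\psi$,
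\begin{equation}\label{young}
\int_0^1 \psi(x)|F(x+iy)|^2\,dx\to \frac3\pi\int_0^1\psi(x)\,dx .
\end{equation}
Towards this, Siu and Soundararajan \cite{SS} showed that the total mass satisfies
\begin{equation}\label{upper}
I_f(y):=\int_0^1|F(x+iy)|^2\,dx\ll_\delta 1\qquad\text{for } 1/k\le y\le k^{1/2-\delta}.
\end{equation}
They left open both \eqref{young} and a second conjecture, that for distinct eigenforms of weight $k$
\begin{equation}\label{orth}
\int_0^1 F(x+iy)\overline{G(x+iy)}\,dx\to 0 .
\end{equation}
Our first result provides the lower bound matching \eqref{upper}, and shows that the mass is spread evenly along the horocycle. The number of forms to be excluded does not grow with the weight, and the excluded set does not depend on the horocycle.

\begin{theorem}\label{thm1}
There are absolute constants $c>0$ and $B$ such that, for every $K$, all but at most $B$ of the eigenforms with weight $\sqrt K\le k\le K$ satisfy
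\begin{equation}\label{lower}
I_f(y)\ge c\qquad\text{for all } 1/k\le y\le k^{1/1000}.
\end{equation}
Further, given $\epsilon,\delta>0$, all but at most $B(\epsilon,\delta)$ of these eigenforms satisfy
\begin{equation}\label{shape}
\Big|\int_J|F(x+iy)|^2\,dx-|J|\,I_f(y)\Big|\le\epsilon
\end{equation}
for all intervals $J\subset[0,1]$ and all $1/k\le y\le k^{1/2-\delta}$.
\end{theorem}

Thus $I_f(y)\asymp1$ throughout the range of \eqref{lower} for all but $O(\log\log K)$ of the roughly $K^2/48$ eigenforms of weight up to $K$. There is a companion result for \eqref{orth}.

\begin{theorem}\label{thm2}
Let $\epsilon,\delta>0$, and let $f$ be any eigenform of weight $k$. Then all but at most $B(\epsilon,\delta)$ of the eigenforms $g$ of weight $k$ satisfy
$$
\Big|\int_0^1F(x+iy)\overline{G(x+iy)}\,dx\Big|\le\epsilon\qquad\text{for all } 1/k\le y\le k^{1/2-\delta}.
$$
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} are unconditional. In the next result, GRH stands for the Riemann hypothesis for the functions $L(s,\sym^af\times\sym^bg)$ with $a,b\ge0$.

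\begin{theorem}\label{thm3}
Assume GRH, and let $f$ and $g$ be any eigenforms of sufficiently large weight $k$. Then \eqref{lower} holds. If $h$ is an integer, and either $h\ne0$ or $f\ne g$, then
\begin{equation}\label{grh1}
\int_0^1F(x+iy)\overline{G(x+iy)}e(hx)\,dx\ll_{h,\delta}(\log k)^{-1/4}\qquad\text{for } 1/k\le y\le k^{1/2-\delta}.
\end{equation}
Finally, for all $y>0$ and $\epsilon>0$,
\begin{equation}\label{grh2}
I_f(y)=\frac3\pi+O_\epsilon\big(y^{1/2}(\log k)^{1/2+\epsilon}\big).
\end{equation}
\end{theorem}

So GRH implies the conjecture \eqref{orth} in full. It also implies that on any fixed horocycle every weak limit of $|F|^2dx$ is a multiple of $dx$, the multiple lying between two positive absolute constants. The multiple is $3/\pi$, as Young predicts, if instead $1/k\le y\le(\log k)^{-1-\epsilon}$.

We fall short of the two conjectures in two respects. We cannot remove the exceptional forms unconditionally. And for fixed $y$ we do not identify the constant in \eqref{young}, even on GRH. That would require an asymptotic formula for the sum of the squared Hecke eigenvalues $\lambda_f(n)^2$ over a prescribed interval $[N,N+O(\sqrt N)]$. This is an instance of the square-root barrier for multiplicative functions, which is discussed by Harper \cite{Har}; for comparison, the asymptotics in all intervals due to Matom\"aki and Ter\"av\"ainen \cite{MT} need length $N^{0.55+\epsilon}$. A variance estimate over $f$ is no substitute if one wants all horocycles at once, since the expected variance of $I_f(y)$ is a little larger than $k^{-1/2}$, while there are about $k^{1/2}$ essentially different heights in $[1,2]$.

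For \eqref{lower} we get past this barrier by positivity. We construct, in intervals somewhat shorter than $\sqrt N$, a supply of integers whose prime factors are all smaller than the length of the interval, and which carry a positive proportion of the expected mass. No thin set of primes can then interfere, and it is enough to know that $\lambda_f(p)$ is rarely small. The construction uses bilinear sieve remainders in the manner of Iwaniec and Laborde \cite{IL}; for smooth numbers in intervals of about this length see \cite{FL} and \cite{MR}. The estimates \eqref{shape} and \eqref{grh1} adapt Holowinsky's sieve method \cite{Hol} to short intervals. To bound the number of exceptions we combine the argument of Linnik, as carried over to automorphic forms by Duke and Kowalski \cite{DK}, with sieve weights, much as in the log-free estimates of \cite{KM} and \cite{TZ}. The proof of \eqref{grh2} uses Soundararajan's method for moments \cite{Sou}.

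\section{Preliminaries}

\noindent We normalize the Hecke eigenvalues so that Deligne's bound is $|\lambda_f(n)|\le d(n)$. Recall that $\lambda_f(p^m)=U_m(\lambda_f(p))$, where the $U_m$ are the orthonormal polynomials for the Sato--Tate measure $d\sigma(u)=\frac1{2\pi}\sqrt{4-u^2}\,du$ on $[-2,2]$. Put $L_f=L(1,\sym^2f)$. Since $\lambda_f(p)^2=1+\lambda_f(p^2)$, Lemma 3 of \cite{SS} states that
\begin{equation}\label{Lf}
L_f\log k\asymp\exp\Big(\sum_{p\le k}\frac{\lambda_f(p)^2}{p}\Big).
\end{equation}
The Fourier expansion of $f$ (see \cite[(1)]{SS}) may be written as
\begin{equation}\label{fourier}
F(x+iy)=\Big(\frac{\pi}{2L_f}\Big)^{1/2}\sum_{n\ge1}\lambda_f(n)\sqrt{w(n)}\,e(nx),\qquad
w(n)=\frac{(4\pi ny)^ke^{-4\pi ny}}{n\,\Gamma(k)} .
\end{equation}
Throughout we set
$$
N=\frac{k}{4\pi y},\qquad H=\frac N{\sqrt k}.
$$
Stirling's formula gives $w(n)\asymp H^{-1}u^{k-1}e^{k(1-u)}$ with $u=n/N$. Hence
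\begin{equation}\label{wbounds}
w(n)\gg\frac1H\quad\text{for } N<n\le N+H,\qquad\quad
w(n)\ll\frac1He^{-|n-N|/H}\quad\text{for all } n.
\end{equation}

By the work of Newton and Thorne \cite{NT}, for every $m\ge1$ the symmetric power $\sym^mf$ is a self-dual cuspidal automorphic representation of $GL(m+1)$, unramified at all primes. It determines $f$. Indeed, if $\sym^mf\cong\sym^mg$, then taking tensor squares shows that the isobaric sums $\boxplus_{j=0}^m\sym^{2j}f$ and $\boxplus_{j=0}^m\sym^{2j}g$ have the same Satake parameters. By Jacquet and Shalika \cite{JS} we get $\sym^2f\cong\sym^2g$. By Ramakrishnan \cite[Theorem 4.1.2]{Ram}, $g$ is then a twist of $f$, and so $g=f$ as both have level $1$. It follows that for $f\ne g$ and $(a,b)\ne(0,0)$ the function $L(s,\sym^af\times\sym^bg)$ is entire. If both weights are at most $K$, the convexity bound gives a constant $C=C(a,b)$ with
\begin{equation}\label{convex}
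L(s,\sym^af\times\sym^bg)\ll_{a,b}\big(K(2+|s|)\big)^C\qquad\text{for }\Re s\ge3/4 .
\end{equation}

Our first lemma is the source of the bounds on the number of exceptional forms.

\begin{lemma}\label{largesieve}
Fix an integer $m\ge1$ and $\theta,\eta\in(0,1)$. For any $K$ and any real numbers $a_p$ with $|a_p|\le1$, the number of eigenforms $f$ of weight at most $K$ such that
$$
\Big|\sum_{K^\theta<p\le K}\frac{a_p\lambda_f(p^m)}p\Big|\ge\eta
$$
is bounded in terms of $m$, $\theta$ and $\eta$ alone.
\end{lemma}

\begin{proof}
We may suppose that $K$ is large. Sums over $f$ and $g$ below run over the forms in question, and $R\le K^2$ denotes their number. Put $\kappa=(m+1)^2$ and $u_f(n)=\mu(n)^2\lambda_f(n^m)$, so that $u_f$ is multiplicative and $u_f(p)^2\le\kappa$. With $C=C(m,m)$ as in \eqref{convex}, fix an integer $r$ such that $r\theta/4\ge C+10\kappa+2$. Implied constants may depend on $m$, $\theta$ and $\eta$.

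Let $\mathcal N$ be the set of products of $r$ distinct primes from $(K^\theta,K]$. Raise the sum in the lemma to the $r$-th power. The terms with a repeated prime contribute $O(K^{-\theta})$. So there are numbers $b_n\ll1$, independent of $f$, and signs $\varepsilon_f$ such that $\varepsilon_f\sum_{n\in\mathcal N}b_nu_f(n)/n\gg1$. We sum over $f$ and apply Cauchy's inequality, noting that $\sum_{n\in\mathcal N}1/n\ll1$. This gives
\begin{equation}\label{cs}
R^2\ll\sum_{n\in\mathcal N}\frac1n\Big(\sum_f\varepsilon_fu_f(n)\Big)^2 .
\end{equation}

Let $\xi_d$ be upper bound sieve weights of dimension $\kappa$ and level $K^{10\kappa}$ for the primes below $z=K^\theta$, as in the fundamental lemma (see \cite[Lemma 6.3]{IK}). Thus $\xi_1=1$, $|\xi_d|\le1$, and $\xi_d$ is supported on squarefree $d\le K^{10\kappa}$ composed of primes below $z$. The function $\beta(n)=\sum_{d|n}\xi_d$ is non-negative, and equals $1$ on $\mathcal N$. Moreover
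\begin{equation}\label{fundamental}
\sum_d\xi_d\gamma(d)\ll\prod_{p<z}(1-\gamma(p))
\end{equation}
for multiplicative $\gamma$ with $0\le\gamma(p)\le\kappa/(p+\kappa)$. The function $W(n)=e^{-n/K^r}-e^{-2n/K^{r\theta}}$ is also non-negative, and is $\gg1$ on $\mathcal N$. Therefore \eqref{cs} implies
\begin{equation}\label{Sfg}
R^2\ll\sum_{f,g}|S(f,g)|,\qquad\text{where}\quad S(f,g)=\sum_{n\ge1}\frac{\beta(n)W(n)}nu_f(n)u_g(n).
\end{equation}

Consider first $f=g$. With $\alpha=1+1/\log K$ we have $W(n)/n\ll n^{-\alpha}$. Taking $\gamma(p)=\kappa/(p^\alpha+\kappa)$ in \eqref{fundamental}, we find
$$
S(f,f)\ll\sum_n\frac{\beta(n)\mu(n)^2\kappa^{\omega(n)}}{n^\alpha}
=\prod_p\Big(1+\frac\kappa{p^\alpha}\Big)\sum_d\xi_d\gamma(d)
\ll\prod_{p\ge z}\Big(1+\frac\kappa{p^\alpha}\Big)\ll1 .
$$
Now let $f\ne g$. For squarefree $d$, a comparison of Euler products using Deligne's bound shows that
$$
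\sum_{d|n}\frac{u_f(n)u_g(n)}{n^s}=L(s,\sym^mf\times\sym^mg)E_d(s),
$$
where $E_d(s)$ is holomorphic and bounded in $\Re s\ge3/4$, uniformly in $d$, $f$ and $g$. So
$$
S(f,g)=\sum_d\frac{\xi_d}{2\pi i}\int_{(1)}L(1+s,\sym^mf\times\sym^mg)E_d(1+s)\Gamma(s)\Big(K^{rs}-\Big(\frac{K^{r\theta}}2\Big)^s\Big)ds .
$$
The integrand is regular at $s=0$. Moving the line to $\Re s=-1/4$ and using \eqref{convex}, we obtain $S(f,g)\ll K^{10\kappa+C-r\theta/4}\le K^{-2}$. Thus \eqref{Sfg} yields $R^2\ll R+R^2K^{-2}\ll R$, as required.
\end{proof}

Next we construct the integers needed for the lower bound. What matters is that the interval may be shorter than $\sqrt X$, and that the set $\mathcal B$ is arbitrary.

\begin{lemma}\label{short}
There is an absolute constant $\eta_0>0$ with the following property. Let $X$ be large, let $X^{0.496}\le\Delta\le X$, and let $\mathcal B$ be a set of primes with $\sum_{p\in\mathcal B}1/p\le\eta_0$. Then $(X,X+\Delta]$ contains $\gg\Delta/\log X$ squarefree integers whose prime factors all lie in $[X^{1/1000},X^{1/2}]$ and outside $\mathcal B$.
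\end{lemma}

\begin{proof}
By subdividing the interval, it is enough to treat $\Delta=X^{0.495}$, and to produce integers with prime factors in $[X^{1/1000},2X^{0.485}]$. We look for integers $p_1p_2\ell\in(X,X+\Delta]$, where $p_1$ and $p_2$ are primes with
$$
X^{0.4}<p_1\le X^{0.405},\qquad X^{0.115}<p_2\le X^{0.12}.
$$
Note that then $\ell\le2X^{0.485}$. Write $\rho(u)=\{u\}-\frac12$. The number of triples $(p_1,p_2,\ell)$ with $d|\ell$ equals $Y/d+r_d$, where
$$
Y=\Delta\sum_{p_1,p_2}\frac1{p_1p_2}\asymp\Delta,\qquad
r_d=\sum_{p_1,p_2}\Big(\rho\Big(\frac X{dp_1p_2}\Big)-\rho\Big(\frac{X+\Delta}{dp_1p_2}\Big)\Big).
$$
We claim that
\begin{equation}\label{rd}
r_d\ll X^{0.485}\qquad\text{for } d\le X^{0.005}.
\end{equation}
There are at most $X^{0.525}$ pairs $(p_1,p_2)$. So the inequalities of Erd\H{o}s--Tur\'an and Koksma give
$$
r_d\ll\frac{X^{0.525}}{X^{0.04}}+\sum_{X'\in\{X,X+\Delta\}}\ \sum_{j\le X^{0.04}}\frac1j\Big|\sum_{p_1,p_2}e\Big(\frac{jX'}{dp_1p_2}\Big)\Big| .
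$$
Put $Z=jX'/d$, so that $X^{0.995}\le Z\le2X^{1.04}$. Let $S$ be the part of the inner sum with $P<p_1\le2P$ and $Q<p_2\le2Q$, where $X^{0.4}\le P\le X^{0.405}$ and $X^{0.115}\le Q\le X^{0.12}$. By Cauchy's inequality,
$$
|S|^2\ll P\sum_{Q<q,q'\le2Q}\Big|\sum_{P<n\le2P}e\Big(\frac{Z(q'-q)}{qq'n}\Big)\Big| .
$$
If $q\ne q'$, the phase has second derivative of size $\Lambda=Z|q-q'|Q^{-2}P^{-3}$. By van der Corput's estimate \cite[Corollary 8.13]{IK}, the sum over $n$ is then
$$
\ll P\Lambda^{1/2}+\Lambda^{-1/2}\ll\Big(\frac Z{PQ}\Big)^{1/2}+\Big(\frac{P^3Q^2}Z\Big)^{1/2}\ll X^{0.2625}.
$$
Hence $|S|^2\ll P^2Q+PQ^2X^{0.2625}\ll X^{0.93}$. It follows that $r_d\ll X^{0.485}+X^{0.465}(\log X)^3$, which proves \eqref{rd}.

We now sieve $\ell$ by the primes below $z=X^{1/1000}$, using the lower bound linear sieve with level $z^5$ (see \cite[Chapter 12]{FI}). By \eqref{rd} the remainder terms total $O(X^{0.49})$, and so $\gg\Delta/\log X$ triples survive. The corresponding integers $p_1p_2\ell$ have at most $1001$ prime factors, so each arises from a bounded number of triples. We have therefore found $\gg\Delta/\log X$ integers in $(X,X+\Delta]$ with all prime factors in $[z,2X^{0.485}]$.

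Of these, at most $\sum_{z\le p\le2X^{0.485}}(\Delta/p^2+1)\ll\Delta/z$ fail to be squarefree. For a prime $p\le2X^{0.485}$ we have $\Delta/p\ge X^{0.01}/2$, so the upper bound sieve shows that $O(\Delta/(p\log X))$ of them are divisible by $p$. Thus discarding the multiples of primes in $\mathcal B$ costs $O(\eta_0\Delta/\log X)$, which is acceptable if $\eta_0$ is small enough.
\end{proof}

Lastly we bound the Fourier coefficients of $F\overline G$ on a horocycle. Define
$$
D(f)=\sum_{p\le k}\frac{(|\lambda_f(p)|-1)^2}p,\qquad
D(f,g)=\sum_{p\le k}\frac{(|\lambda_f(p)|-|\lambda_g(p)|)^2}p .
$$

\begin{lemma}\label{sievebound}
Let $f$ and $g$ be eigenforms of weight $k$, possibly equal, and let $1/k\le y\le k^{1/2-\delta}$. For every integer $h$,
$$
\int_0^1F(x+iy)\overline{G(x+iy)}e(hx)\,dx\ll_{h,\delta}
\begin{cases}\exp(-\frac12D(f,g))&\text{if } h=0,\\[2pt]
\exp(-\frac12D(f)-\frac12D(g))&\text{if } h\ne0.\end{cases}
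$$
\end{lemma}

\begin{proof}
By symmetry we may take $h\ge0$, and we may suppose that $k$ is large. By \eqref{fourier} and \eqref{wbounds}, the integral is
\begin{equation}\label{shifted}
\ll\frac1{H\sqrt{L_fL_g}}\sum_{n\ge1}|\lambda_f(n)\lambda_g(n+h)|e^{-|n-N|/(2H)} .
\end{equation}
The terms with $|n-N|>N/2$ are exponentially small in $\sqrt k$, and may be ignored. We divide the remaining terms into intervals $(X,X+H]$ with $X\asymp N$. Here $\log X\asymp\log k$ and $X^{\delta/3}\le H\le X$. In this range Shiu's theorem \cite{Shi} gives
$$
\sum_{X<n\le X+H}|\lambda_f(n)\lambda_g(n)|\ll_\delta\frac H{\log k}\exp\Big(\sum_{p\le k}\frac{|\lambda_f(p)\lambda_g(p)|}p\Big),
$$
and for $h>0$ the theorem of Nair and Tenenbaum \cite[Theorem 1]{NaT} gives
$$
\sum_{X<n\le X+H}|\lambda_f(n)\lambda_g(n+h)|\ll_{h,\delta}\frac H{(\log k)^2}\exp\Big(\sum_{p\le k}\frac{|\lambda_f(p)|+|\lambda_g(p)|}p\Big).
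$$
Both bounds are uniform in $f$ and $g$, because of Deligne's bound. (When $h$ is odd, one first removes the fixed divisor $2$ of $n(n+h)$ by splitting $n$ according to its parity, and bounds the eigenvalues at powers of $2$ by the divisor function.) Inserting these in \eqref{shifted}, and using \eqref{Lf} for $L_f$ and $L_g$, we obtain the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\noindent Since there are finitely many forms of bounded weight, we may assume that $K$ and $k$ are large. We start with the lower bound \eqref{lower}, and first show that $\lambda_f(p)$ is rarely small.

Let $\eta_0$ be as in Lemma \ref{short}. Expand the polynomial $A(u)=2(1-u^2/4)^M$ as $\sum_{m=0}^{2M}b_mU_m(u)$. The coefficient $b_0=\int A\,d\sigma$ tends to zero as $M\to\infty$, and we fix $M$ so that $9b_0\le\eta_0/2$. Then we fix $\tau\in(0,1)$ such that $A(u)\ge1$ for $|u|\le\tau$, and $\eta\in(0,1)$ such that $\eta\sum_{m}|b_m|\le\eta_0/2$. All of these are absolute constants. By Lemma \ref{largesieve}, all but $O(1)$ of the eigenforms of weight at most $K$ satisfy
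\begin{equation}\label{regular}
\Big|\sum_{K^{1/4000}<p\le K}\frac{\lambda_f(p^m)}p\Big|\le\eta\qquad\text{for } 1\le m\le2M .
\end{equation}
Let $f$ be such a form, with $\sqrt K\le k\le K$. Let $\mathcal B$ be the set of primes $k^{1/2000}<p\le k$ with $|\lambda_f(p)|\le\tau$. Since $A$ is non-negative on $[-2,2]$ and $\log4000<9$, we have
$$
\sum_{p\in\mathcal B}\frac1p\le\sum_{K^{1/4000}<p\le K}\frac{A(\lambda_f(p))}p\le9b_0+\eta\sum_{m}|b_m|\le\eta_0 .
$$

Now take any $y$ with $1/k\le y\le k^{1/1000}$. For each $a\le k^{1/2000}$ we apply Lemma \ref{short} with $X=N/a$ and $\Delta=H/a$. This is permissible, since $k^{0.998}\le X\le k^2$ and so $\Delta=X/\sqrt k\ge X^{0.496}$. We obtain $\gg H/(a\log k)$ squarefree integers $b$ with $N<ab\le N+H$. Each has at most $1001$ prime factors, and these lie in $(k^{1/2000},k]$ and outside $\mathcal B$. Hence $a$ and $b$ are coprime, the product $ab$ determines the pair $(a,b)$, and $\lambda_f(ab)^2\ge\tau^{2002}\lambda_f(a)^2$. From \eqref{fourier} and \eqref{wbounds} we conclude that
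\begin{equation}\label{lowersum}
I_f(y)\gg\frac1{HL_f}\sum_{N<n\le N+H}\lambda_f(n)^2\gg\frac1{L_f\log k}\sum_{a\le k^{1/2000}}\frac{\lambda_f(a)^2}a .
\end{equation}

To estimate the last sum, consider all squarefree integers $a$ composed of primes up to $v=k^{1/20000}$, and give each the weight $\lambda_f(a)^2/a$. The weighted mean of $\log a$ is
$$
\sum_{p\le v}\frac{\lambda_f(p)^2\log p}{p+\lambda_f(p)^2}\le4\sum_{p\le v}\frac{\log p}p\le5\log v .
$$
So at least half of the total weight comes from $a\le v^{10}=k^{1/2000}$. Therefore
$$
\sum_{a\le k^{1/2000}}\frac{\lambda_f(a)^2}a\ge\frac12\prod_{p\le v}\Big(1+\frac{\lambda_f(p)^2}p\Big)\gg\exp\Big(\sum_{p\le k}\frac{\lambda_f(p)^2}p\Big)\gg L_f\log k,
$$
by \eqref{Lf}. Together with \eqref{lowersum}, this proves \eqref{lower}.

We turn to \eqref{shape}. Let $\theta\in(0,1/2)$ be small, and write $\sum'$ for a sum over the primes $K^\theta<p\le\sqrt K$. Since $\lambda_f(p^2)^2=1+\lambda_f(p^2)+\lambda_f(p^4)$, Lemma \ref{largesieve} shows that all but $O_\theta(1)$ of the eigenforms of weight at most $K$ satisfy
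\begin{equation}\label{variance}
{\sum}'\,\frac{\lambda_f(p^2)^2}p\ge\log\frac1{2\theta}-3 .
\end{equation}
Now $|\lambda_f(p^2)|=|\lambda_f(p)^2-1|\le3\big||\lambda_f(p)|-1\big|$. So \eqref{variance} gives $D(f)\ge\frac19\log(1/\theta)-O(1)$ when $k\ge\sqrt K$. By Lemma \ref{sievebound}, the $h$-th Fourier coefficient of the positive measure $|F(x+iy)|^2dx$ is then $O_{h,\delta}(\theta^{1/9})$ for $h\ne0$, while its total mass is $O_\delta(1)$. For any integer $h_0\ge1$, the Erd\H{o}s--Tur\'an inequality bounds the left side of \eqref{shape} by
$$
O_\delta(1/h_0)+O_{h_0,\delta}(\theta^{1/9}),
$$
uniformly in $J$ and $y$. Choosing first $h_0$ and then $\theta$ in terms of $\epsilon$ and $\delta$ completes the proof of Theorem \ref{thm1}.

For Theorem \ref{thm2}, take $K=k$. By Deligne's bound,
$$
16\big(|\lambda_f(p)|-|\lambda_g(p)|\big)^2\ge\big(\lambda_f(p^2)-\lambda_g(p^2)\big)^2\ge\lambda_g(p^2)^2-2\lambda_f(p^2)\lambda_g(p^2).
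$$
Apply Lemma \ref{largesieve} with $m=2$, taking $a_p=\lambda_f(p^2)/3$ for $p\le\sqrt K$ and $a_p=0$ otherwise. We find that, whatever $f$ may be, all but $O_\theta(1)$ forms $g$ satisfy both \eqref{variance} (with $g$ in place of $f$) and $|\sum'\lambda_f(p^2)\lambda_g(p^2)/p|\le1$. For such $g$ we have $D(f,g)\ge\frac1{16}\log(1/\theta)-O(1)$. Lemma \ref{sievebound} then bounds the integral in Theorem \ref{thm2} by $O_\delta(\theta^{1/32})$, which is at most $\epsilon$ for suitably small $\theta$. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

\noindent We assume GRH throughout this section. Let $(a,b)\ne(0,0)$, and suppose that $f\ne g$ or $b=0$. Then (see \cite[Theorem 5.15]{IK})
\begin{equation}\label{pnt}
\sum_{p\le x}\lambda_f(p^a)\lambda_g(p^b)\frac{\log p}{p^{it}}\ll_{a,b}\sqrt x\,\big(\log(xk(2+|t|))\big)^2 .
\end{equation}
The same bound holds for $a=b=0$ with an additional term $O(x/(1+|t|))$. In particular, every form of large weight satisfies \eqref{regular} with $K=k$, and therefore \eqref{lower}.

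Partial summation from \eqref{pnt}, with the trivial bound for $p\le(\log k)^6$, also gives
\begin{equation}\label{logsum}
\sum_{p\le k}\frac{\lambda_f(p^a)\lambda_g(p^b)}p\ll_{a,b}\log\log\log k .
\end{equation}
Approximate $(|u|-1)^2$ and $(|u|-|v|)^2$ uniformly by polynomials. Since $\int u^2d\sigma=1$ and $\int|u|\,d\sigma=8/(3\pi)$, we find that for $f\ne g$
$$
D(f)\sim\Big(2-\frac{16}{3\pi}\Big)\log\log k,\qquad
\frac12D(f,g)\sim\Big(1-\frac{64}{9\pi^2}\Big)\log\log k,
$$
uniformly in $f$ and $g$. The two constants are $0.302\ldots$ and $0.279\ldots$, so \eqref{grh1} follows from Lemma \ref{sievebound}.

To prove \eqref{grh2}, we need a mean value estimate for
$$
\mathcal L(t)=|\zeta(\tfrac12+it)L(\tfrac12+it,\sym^2f)| .
$$

\begin{lemma}\label{moment}
On GRH, for $T\ge\sqrt k$ and $\epsilon>0$ we have
$$
\int_{-T}^T\mathcal L(t)\,dt\ll_\epsilon T(\log T)^{1/2+\epsilon}.
$$
\end{lemma}

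\begin{proof}
We follow \cite{Sou}. We may take $\epsilon$ small and $T$ large, and we put $\ell=\log\log T$. On GRH, $\log\mathcal L(t)\le C_0\log T/\ell$ for $|t|\le T$ and an absolute constant $C_0$ (see \cite{Cha}). So the range $|t|\le\sqrt T$ is negligible.

Let $\sqrt T\le|t|\le T$ and $e^2\le x\le T$. The main proposition of \cite{Sou} for $\zeta(s)$, and Theorem 2.1 of \cite{Cha} for the symmetric square, give an absolute constant $C_1$ such that
\begin{equation}\label{chandee}
\log\mathcal L(t)\le\Re\sum_{p\le x}\frac{\lambda_f(p)^2}{p^{1/2+1/\log x+it}}\frac{\log(x/p)}{\log x}+C_1\frac{\log T}{\log x}+O(\log\ell).
\end{equation}
Here we have absorbed the prime powers into the error term. Cubes and higher powers contribute $O(1)$. The square $p^2$ appears with coefficient $\frac12(2-\lambda_f(p^2)+\lambda_f(p^4))$, so by \eqref{pnt} the squares of primes $p>(\log T)^6$ contribute $O(1)$, and the remaining squares trivially contribute $O(\log\ell)$.

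We shall also use the following consequence of the mean value theorem for Dirichlet polynomials: for any coefficients $c_p$ and any positive integer $r$ with $u^r\le T$,
\begin{equation}\label{mvt}
\int_{-T}^T\Big|\sum_{p\le u}\frac{c_p}{p^{1/2+it}}\Big|^{2r}dt\ll T\,r!\Big(\sum_{p\le u}\frac{|c_p|^2}p\Big)^r .
\end{equation}

For $\ell/2\le V\le C_0\log T/\ell$, let $E(V)$ be the measure of the set of $\sqrt T\le|t|\le T$ with $\log\mathcal L(t)\ge V$. Take $x=T^{C_1/(\epsilon V)}$ and $z=x^{1/\ell}$. Write the sum in \eqref{chandee} as $S_1+S_2$, according as $p\le z$ or $z<p\le x$. For each $t$ counted by $E(V)$, either $|S_1|\ge V_1:=(1-3\epsilon)V$ or $|S_2|\ge\epsilon V$.

Since $\sum_{z<p\le x}1/p\ll\log\ell$, the bound \eqref{mvt} with $r=\lfloor\epsilon V/C_1\rfloor$ shows that $|S_2|\ge\epsilon V$ on a set of measure $\ll T(O_\epsilon(\log\ell/V))^r\ll Te^{-2V}$.

As for $S_1$, we have $\lambda_f(p)^4=2+3\lambda_f(p^2)+\lambda_f(p^4)$, so that \eqref{pnt} gives $\sum_{p\le T}\lambda_f(p)^4/p\le(2+\epsilon)\ell$. In \eqref{mvt} we may now take any $r\le\epsilon V\ell/C_1$. If $V>\ell^{3/2}$, the choice $r=\lfloor V\rfloor$ shows that $|S_1|\ge V_1$ on a set of measure $\ll Te^{-2V}$. If $V\le\ell^{3/2}$, we choose $r=\lfloor V_1^2/((2+\epsilon)\ell)\rfloor$, and the measure is $\ll T\sqrt r\,e^{-r}$. Altogether
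$$
E(V)\ll Te^{-2V}+T\ell\exp\Big(-\frac{(1-3\epsilon)^2V^2}{(2+\epsilon)\ell}\Big).
$$
The integral in the lemma is therefore
$$
\ll Te^{\ell/2}+\int_{\ell/2}^{C_0\log T/\ell}e^VE(V)\,dV\ll T(\log T)^{1/2+O(\epsilon)},
$$
and the lemma follows on renaming $\epsilon$.
\end{proof}

Now $\sum_n\lambda_f(n)^2n^{-s}=\zeta(s)L(s,\sym^2f)/\zeta(2s)$. So \eqref{fourier} and Mellin inversion give
$$
I_f(y)=\frac\pi{2L_f}\cdot\frac1{2\pi i}\int_{(2)}\frac{\zeta(s)L(s,\sym^2f)}{\zeta(2s)}\,\frac{\Gamma(k+s-1)}{\Gamma(k)}\,(4\pi y)^{1-s}\,ds .
$$
We move the line of integration to $\Re s=1/2$. The pole at $s=1$ contributes $\pi/(2\zeta(2))=3/\pi$. On the new line, the product formula for the gamma function shows that
$$
\Big|\frac{\Gamma(k-\frac12+it)}{\Gamma(k)}\Big|\ll\frac1{\sqrt k}\Big(1+\frac{t^2}{4k^2}\Big)^{-k/2}\ll\frac1{\sqrt k}\cdot\frac1{1+t^2/k}.
$$
Further, $1/\zeta(1+2it)\ll\log\log(|t|+10)$ on the Riemann hypothesis, and $1/L_f\ll_\epsilon(\log k)^\epsilon$ by \eqref{Lf} and \eqref{logsum}. Hence
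$$
I_f(y)-\frac3\pi\ll_\epsilon(\log k)^\epsilon\sqrt{\frac yk}\int_{-\infty}^\infty\mathcal L(t)\frac{\log\log(|t|+10)}{1+t^2/k}\,dt .
$$
Applying Lemma \ref{moment} with $T=2^j\sqrt k$ for $j=0,1,2,\ldots$, we arrive at \eqref{grh2}. This finishes the proof of Theorem \ref{thm3}.

\end{document}
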